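\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pf}{\mathcal{P}^{\flat}}
\newcommand{\Gray}{\mathbf{Gray}}
\newcommand{\Bicat}{\mathbf{Bicat}}
\newcommand{\Tri}{\mathbf{Tricat}}
\newcommand{\Tls}{\mathbf{Tricat}_{\mathrm{ls}}}
\newcommand{\Ps}[1]{\mathrm{Ps}\text{-}#1\text{-}\mathrm{Alg}}
\newcommand{\ob}{\mathrm{ob}\,}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lan}{\mathrm{Lan}}

\title{\textsc{Arbitrary trihomomorphisms of Gray-categories:\\
pseudo algebras and coherence}}
\author{Claude}
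\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cP$ be a small and $\cL$ a cocomplete $\Gray$-category. Buhn\'e
identified the locally strict trihomomorphisms $\cP\to\cL$ with the pseudo
algebras for a $\Gray$-monad, and deduced that they are biequivalent to
$\Gray$-functors. We remove the hypothesis of local strictness. The
$\Gray$-category $\Tri(\cP,\cL)$ of all trihomomorphisms is isomorphic to the
$\Gray$-category of pseudo algebras for a $\Gray$-monad on $[\ob\cP,\cL]$. For
this, $\cL$ only needs coproducts and tensors with cofibrant $2$-categories.

For cocomplete $\cL$, the inclusion $[\cP,\cL]\to\Tri(\cP,\cL)$ has a left
adjoint. Its unit at a trihomomorphism is an internal biequivalence if and only
if each hom pseudofunctor is equivalent to a $2$-functor. We determine all
domains and all codomains for which this holds unconditionally. For
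$\cL=\Gray$ it can fail, but the unit always consists of biequivalences in the
bicategorical sense. Two counterexamples show that flexible colimits do not
suffice for the coherence theorem, and that the isomorphism does not extend to
arbitrary tricategories $\cP$.
\end{abstract}

\section{Introduction}

A basic example of two-dimensional monad theory presents the pseudofunctors
from a small $2$-category to a cocomplete one as pseudo algebras, and obtains
their strictification from a general coherence theorem
\cite{BKP,LackCodescent}. Buhn\'e \cite{Buhne,BuhneThesis} carried this example
to dimension three. For a small $\Gray$-category $\cP$ and a cocomplete
$\Gray$-category $\cL$ he considered the $\Gray$-monad on $[\ob\cP,\cL]$ given
by
\begin{equation}\label{monad}
 (T_{\cP}X)b=\sum_{a\in\ob\cP}\cP(a,b)\otimes Xa .
\end{equation}
He proved that $\Ps{T_\cP}$ is isomorphic to the full sub-$\Gray$-category
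$\Tls(\cP,\cL)$ of $\Tri(\cP,\cL)$ on the \emph{locally strict}
trihomomorphisms, those which act on hom $2$-categories by strict
$2$-functors. By Gurski's coherence theorem for pseudo algebras
\cite[Cor.~15.14]{Gurski}, each of them is then biequivalent to a
$\Gray$-functor.

Local strictness has no counterpart in dimension two, and it is a real
restriction: Lack showed that a pseudofunctor between $2$-categories need not
be equivalent to a $2$-functor \cite{Lack02,Lack07}. Later work avoids the
difficulty by cofibrancy assumptions. A trihomomorphism out of a cofibrant
$\Gray$-category is equivalent to a $\Gray$-functor \cite{Ferrer,Miranda23},
and Miranda \cite{Miranda24} applies Buhn\'e's monad to tricategorical limits
after passing to a triequivalent domain with cofibrant homs. This describes
$\Tri(\cP,\cL)$ up to triequivalence, and the strict functors it produces are
defined on the new domain. Campbell \cite{Campbell26} has proposed changing the
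base of enrichment so that all objects become cofibrant. Here we keep $\cP$ and
$\cL$ fixed and determine what happens to Buhn\'e's two theorems for arbitrary
trihomomorphisms.

The identification with pseudo algebras holds in full, and it is still an
isomorphism. Let $\Pf$ be obtained from $\cP$ by applying the pseudofunctor
classifier to each hom. We show that
\[
 \Tri(\cP,\cL)\;\cong\;\Tls(\Pf,\cL)\;\cong\;\Ps{T_{\Pf}} .
\]
The first isomorphism holds for all $\Gray$-categories
(Theorem~\ref{thm:flat}). The second needs only the colimits that define the
monad (Theorem~\ref{thm:main}). The construction of $\Pf$ is an instance of
change of base along strictification, which is due to Campbell
\cite{Campbell19}, and the first isomorphism is a three-dimensional counterpart
of his isomorphism $[QX,Y]\cong\Bicat(X,Y)$.

It follows that $[\cP,\cL]\to\Tri(\cP,\cL)$ has a left adjoint when $\cL$ is
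cocomplete. Its unit is not always an internal biequivalence, but the
obstruction is local: a trihomomorphism $A$ is biequivalent to a
$\Gray$-functor exactly when each pseudofunctor $\cP(a,b)\to\cL(Aa,Ab)$, taken
on its own, is equivalent to a $2$-functor (Theorem~\ref{thm:coherence}). For
$\cL=\Gray$, the components of the unit are biequivalences in the bicategorical
sense for every $A$ and every small $\cP$ (Theorem~\ref{thm:gray}). Hence every
trihomomorphism $\cP\to\Bicat$ is biequivalent to a $\Gray$-functor defined on
$\cP$ itself.

We then find all cases in which the obstruction vanishes identically. It
vanishes for a given $\cP$ and all $\cL$ if and only if each hom of $\cP$ is
internally biequivalent to a $2$-category whose underlying category is free
(Theorem~\ref{thm:domain}). It vanishes for a given $\cL$ and all $\cP$ if and
only if each hom of $\cL$ is internally biequivalent to a $2$-category whose
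only invertible $2$-cells are identities (Theorem~\ref{thm:codomain}). So a
single nontrivial automorphism of a $2$-cell of $\cL$ rules out an
unconditional coherence theorem.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and
states the results of \cite{Buhne} that we use. Section~\ref{sec:ident}
contains the identification with pseudo algebras, Section~\ref{sec:coh} the
coherence theorems, and Section~\ref{sec:class} the two classifications. In
Section~\ref{sec:sharp} we show that the colimits which suffice for
Theorem~\ref{thm:main} do not suffice for coherence, even in the locally strict
case, and that Theorem~\ref{thm:main} fails for some tricategories $\cP$,
whichever monad is used.

\section{Preliminaries}\label{sec:prelim}

Our references are \cite{Kelly} for enriched categories and \cite{GPS,Gurski}
for tricategories and pseudo algebras.

\subsection{Conventions}

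The symmetric monoidal closed category $\Gray$ consists of small $2$-categories
and $2$-functors, with the Gray product $\otimes$. In particular, the homs of a
$\Gray$-category are small. A $2$-functor is always strict, and a
transformation is always pseudonatural. For $2$-categories $X$ and $Y$ we write
$\Bicat(X,Y)$ for the $2$-category of pseudofunctors, transformations and
modifications, and $[X,Y]$ for its full sub-$2$-category of $2$-functors.
Horizontal composition in a $2$-category is written $\ast$, vertical
composition $\diamond$, and equivalence of objects $\simeq$.

From now on, \emph{biequivalence} means internal biequivalence: a $1$-cell $f$
for which there is a $1$-cell $g$ with $gf\simeq1$ and $fg\simeq 1$.
Biequivalences satisfy two-out-of-three and are preserved by $\Gray$-functors.
A $2$-functor which is surjective on objects up to equivalence and an
equivalence on hom categories is called a \emph{weak equivalence}. It is a
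biequivalence in the tricategory $\Bicat$, but in general not in $\Gray$.

An \emph{icon} is here a transformation whose components are identity
$1$-cells. It is a strictly invertible $1$-cell of $\Bicat(X,Y)$.

\subsection{Lifting properties}\label{sec:lifting}

We call a $2$-functor \emph{locally trivial} if its hom functors are surjective
on objects and fully faithful. A locally trivial $2$-functor is a \emph{trivial
fibration} if it is surjective on objects, and a \emph{cover} if it is
bijective on objects. Finite cartesian products of covers are covers.

\begin{lemma}\label{lem:lift}
\textup{(i)} If $e\colon X'\to X$ is a cover, then
$e^*\colon\Bicat(X,Y)\to\Bicat(X',Y)$ is an isomorphism on hom categories.

\textup{(ii)} If $e\colon Y'\to Y$ is locally trivial, then so is
$e_*\colon\Bicat(X,Y')\to\Bicat(X,Y)$. Every adjoint equivalence
$eF\Rightarrow eG$ lifts to an adjoint equivalence $F\Rightarrow G$.
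\end{lemma}

\begin{proof}
(i) Let $\sigma\colon Fe\Rightarrow Ge$. If $h$ and $h'$ are $1$-cells with
$eh=eh'$, there is a $2$-cell $h\Rightarrow h'$ over the identity. Naturality
with respect to it gives $\sigma_h=\sigma_{h'}$. Hence the data of $\sigma$
descend uniquely to $X$. They satisfy the axioms, because each $2$-cell and
each composable pair of $1$-cells of $X$ comes from $X'$. Modifications have
the same components and the same axioms on both sides.

(ii) Given $\sigma\colon eF\Rightarrow eG$, choose $1$-cells $Fx\to Gx$ over
the $\sigma_x$. The naturality cells then lift uniquely, and the axioms hold
since $e$ is locally faithful. For the same reason modifications lift uniquely.
For an adjoint equivalence, lift the two transformations and then the unit and
counit.
\end{proof}

Lack \cite{Lack02,Lack04} constructed a proper model structure on $\Gray$ with
the weak equivalences and trivial fibrations defined above. A $2$-category is
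cofibrant if and only if its underlying category is free on a graph
\cite[Th.~4.8]{Lack02}. There is a set $I$ of four generating cofibrations. One
is $\emptyset\to1$, and the right lifting property with respect to the other
three is local triviality. Weak equivalences are closed under coproducts and
filtered colimits, as these are computed on the sets of cells. They are
preserved by $-\otimes Z$ for every $Z$, since the natural map
$X\otimes Z\to X\times Z$ is a cover.

\subsection{Strictification of $2$-categories}

For a $2$-category $X$, let $QX$ have the same objects, the paths of $1$-cells
of $X$ as $1$-cells, and the $2$-cells between composites of paths as
$2$-cells. It is cofibrant, and composition of paths is a cover
$q\colon QX\to X$, natural in $X$. The paths of length one give a pseudofunctor
$u\colon X\to QX$ with $qu=1$. Every pseudofunctor $F$ from $X$ to a
$2$-category equals $\bar Fu$ for a unique $2$-functor $\bar F$; see
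\cite[4.10]{GPS} and \cite{Campbell19}.

There is a unique icon $\kappa\colon uq\Rightarrow1_{QX}$ with $q\kappa=1$. It
gives an icon
\begin{equation}\label{theta}
 \theta_F=\bar F\kappa\colon Fq\Rightarrow\bar F .
\end{equation}
If $F$ is strict, then $\bar F=Fq$ and $\theta_F$ is the identity.

\subsection{The $\Gray$-category $\Tri(\cP,\cL)$}\label{sec:tricat}

Let $\cP$ and $\cL$ be $\Gray$-categories. We write $j$ for the units and $M$
for composition, regarded as a cubical pseudofunctor on a cartesian product of
homs. It is strictly associative and unital, and its composition constraint at
a pair of $1$-cells is the identity if one of them is an identity. For
pseudofunctors $F\colon X\to\cL(y,z)$ and $G\colon Y\to\cL(x,y)$ put
$F\cdot G=M(F\times G)$, and likewise for transformations. In this notation a
pseudofunctor also stands for its identity transformation, and the $1$- and
$2$-cells of $\cL$ are regarded as $2$-functors and transformations with
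domain $1$.

A \emph{trihomomorphism} $A\colon\cP\to\cL$ has objects $Aa$, pseudofunctors
$A_{ab}\colon\cP(a,b)\to\cL(Aa,Ab)$, adjoint equivalences
$\chi\colon A_{bc}\cdot A_{ab}\Rightarrow A_{ac}M$ and
$\iota\colon1_{Aa}\Rightarrow A_{aa}j$, and invertible modifications
\begin{gather*}
 \omega\colon \chi(M\times1)\ast(\chi\cdot A)\Rrightarrow
              \chi(1\times M)\ast(A\cdot\chi),\\
 \gamma\colon\chi(j\times1)\ast(\iota\cdot A)\Rrightarrow1,\qquad
 \delta\colon1\Rrightarrow\chi(1\times j)\ast(A\cdot\iota).
\end{gather*}
A \emph{tritransformation} $f\colon A\to B$ has $1$-cells $f_a\colon Aa\to Ba$,
adjoint equivalences $f_{ab}\colon f_b\cdot A_{ab}\Rightarrow B_{ab}\cdot f_a$,
and invertible modifications
\begin{gather*}
 \Pi\colon(\chi^B\cdot f_a)\ast(B\cdot f_{ab})\ast(f_{bc}\cdot A)
   \Rrightarrow f_{ac}M\ast(f_c\cdot\chi^A),\\
 \Lambda\colon f_{aa}j\ast(f_a\cdot\iota^A)\Rrightarrow\iota^B\cdot f_a .
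\end{gather*}
A \emph{trimodification} $\alpha\colon f\Rightarrow g$ has $2$-cells
$\alpha_a\colon f_a\Rightarrow g_a$ and invertible modifications
$\alpha_{ab}\colon(B\cdot\alpha_a)\ast f_{ab}\Rrightarrow
g_{ab}\ast(\alpha_b\cdot A)$. A \emph{perturbation} has $3$-cells
$\alpha_a\Rrightarrow\beta_a$. Subject to the axioms of \cite[Ch.~4]{Gurski},
these are the cells of a $\Gray$-category $\Tri(\cP,\cL)$
\cite[Th.~9.4]{Gurski}.

We have made one normalization. In \cite{Gurski} the boundaries of
$\omega,\gamma,\delta$ contain a further factor, the image under $A$ of an
associator or unitor of $\cP$. Since the latter is an identity, the unit
constraint of the hom pseudofunctor makes this factor isomorphic to an
identity, and we have composed with that isomorphism. The axioms in
\cite{Gurski} involve constraints of the $A_{ab}$, and naturality cells of
$\chi$ and $f_{ab}$, only at identity $2$-cells of $\cP$. By the unit axioms
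for pseudofunctors and transformations these are composites of unit constraints
and their inverses, and they cancel against those just introduced. What remains
are the axioms (GHA1)--(GPA1) of \cite[6.1]{Buhne}, read componentwise.

By the \emph{components} of a cell of $\Tri(\cP,\cL)$ we mean the cells of
$\cL$ obtained by evaluating its data at objects and at strings of composable
$1$-cells of $\cP$. This includes the adjoints, units and counits of the
adjoint equivalences. It does not include their naturality cells. Until
Section~\ref{sec:sharp}, we need only the following features of the
definitions.

\begin{itemize}
\item[\textbf{(C1)}] Each axiom is a family of equations between $3$-cells of
$\cL$, pasted from components and from interchange cells of components.
\item[\textbf{(C2)}] The components of identities, composites and interchange
cells in $\Tri(\cP,\cL)$ are formed in the same way from the components of the
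cells involved. For tritransformations we have $(gf)_a=g_af_a$ and
\[
 (gf)_{ab}=(g_{ab}\cdot f_a)\ast(g_b\cdot f_{ab})
\]
as adjoint equivalences. For the identity, all $f_a$ and $f_{ab}$ are
identities.
\end{itemize}

In particular, composition with a $\Gray$-functor on either side is a
$\Gray$-functor between these $\Gray$-categories. Taking all constraints to be
identities gives the inclusion $i\colon[\cP,\cL]\to\Tri(\cP,\cL)$ of the
enriched functor category.

\subsection{The locally strict case}

\begin{theorem}[{Buhn\'e \cite[Ths.~7 and 8]{Buhne}}]\label{thm:buhne}
Let $\cP$ be small and $\cL$ cocomplete, and let $T_\cP$ be the monad
\eqref{monad} induced by left Kan extension along $\ob\cP\to\cP$.

\textup{(i)} There is an isomorphism $\Ps{T_\cP}\cong\Tls(\cP,\cL)$ of
$\Gray$-categories over $[\ob\cP,\cL]$.

\textup{(ii)} The inclusion $[\cP,\cL]\to\Tls(\cP,\cL)$ has a left
$\Gray$-adjoint, and the components of the unit are biequivalences.
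\end{theorem}

\section{Identification of $\Tri(\cP,\cL)$ with a $\Gray$-category of pseudo
algebras}\label{sec:ident}

\subsection{The $\Gray$-category $\Pf$}

\begin{lemma}
There is a $\Gray$-category $\Pf$ with the objects of $\cP$ and with homs
$\Pf(a,b)=Q\cP(a,b)$, such that the covers $q$ form a $\Gray$-functor
$q\colon\Pf\to\cP$.
\end{lemma}

\begin{proof}
This follows from \cite{Campbell19}; here is a direct argument. Let
$\mu\colon X\otimes Y\to Z$ be a composition law of $\cP$. A functor on the
underlying category of $QX\otimes QY$ is given by two families of partial
functors which agree on objects. Take $Q(\mu(x,-))$ and $Q(\mu(-,y))$. Since
$q$ is locally fully faithful, this functor extends uniquely to a $2$-functor
$\mu^\flat\colon QX\otimes QY\to QZ$ with $q\mu^\flat=\mu(q\otimes q)$. The
units are those of $\cP$. The associativity and unit laws hold on generating
$1$-cells because $Q$ is a functor, and on $2$-cells because $q$ is locally
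faithful.
\end{proof}

Note that $\Pf$ and $\cP$ have the same objects and the same $1$-cells.

\subsection{Restriction and conjugation}

We pass from $\cP$ to $\Pf$ in two steps, neither of which changes any
component.

\begin{lemma}\label{lem:restrict}
The $\Gray$-functor $q^*\colon\Tri(\cP,\cL)\to\Tri(\Pf,\cL)$ is an isomorphism
on hom $2$-categories. For fixed objects $Aa$ and pseudofunctors $A_{ab}$, it
gives a bijection between the trihomomorphism structures on $(A_{ab})$ and
those on $(A_{ab}q)$.
\end{lemma}

\begin{proof}
Once the hom pseudofunctors are fixed, each datum in \ref{sec:tricat} is of one
of two kinds. It is either a cell of $\cL$ indexed by an object of $\cP$, or an
adjoint equivalence or invertible modification in some $\Bicat(X,\cL(x,y))$,
where $X$ is a finite product of homs of $\cP$. The functor $q^*$ keeps data of
the first kind. It restricts data of the second kind along a product of the
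maps $q$, which is a cover. This restriction respects the prescribed
boundaries, because $q$ commutes with $M$ and $j$. By Lemma~\ref{lem:lift}(i)
it is a bijection for each datum in turn. The components are unchanged, so by
(C1) the axioms are the same on both sides.
\end{proof}

Given icons $\varphi\colon F\Rightarrow F'$ and $\psi\colon G\Rightarrow G'$,
the \emph{conjugate} of $\sigma\colon F\Rightarrow G$ is
$\psi\ast\sigma\ast\varphi^{-1}$. Conjugation is an isomorphism between
categories of transformations and modifications, and it does not change
components.

\begin{lemma}\label{lem:conj}
Let $A$ be a trihomomorphism and let
$\theta_{ab}\colon A_{ab}\Rightarrow A'_{ab}$ be icons. Conjugation defines a
trihomomorphism $A^\theta$ with hom pseudofunctors $A'_{ab}$ and the components
of $A$, and $(A^\theta)^{\theta^{-1}}=A$. For a second such pair
$(B,\vartheta)$, it defines an isomorphism
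\[
 \Tri(\cP,\cL)(A,B)\cong\Tri(\cP,\cL)(A^\theta,B^\vartheta).
\]
These isomorphisms respect identities and composition.
\end{lemma}

\begin{proof}
Conjugation commutes with identities and composites of transformations, so it
takes adjoint equivalences to adjoint equivalences. It commutes with
precomposition by a pseudofunctor, since precomposition is a strict
$2$-functor.

It also commutes with the operation $\cdot$. Indeed, let $\rho$ and $\tau$ be
composable transformations with values in $\cL(y,z)\times\cL(x,y)$. The
composition constraints of $M$ form a modification
$M\tau\ast M\rho\Rrightarrow M(\tau\ast\rho)$. If $\rho$ or $\tau$ is an icon,
its components are identities, and the modification axiom then says that
$M\tau\ast M\rho=M(\tau\ast\rho)$. Since $M$ takes icons to icons, we obtain
\[
 (\psi\ast\sigma\ast\varphi^{-1})\cdot(\psi'\ast\sigma'\ast\varphi'^{-1})
 =(\psi\cdot\psi')\ast(\sigma\cdot\sigma')\ast(\varphi\cdot\varphi')^{-1}.
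\]

Now put
\[
 \chi'=\theta M\ast\chi\ast(\theta\cdot\theta)^{-1},\qquad
 \iota'=\theta j\ast\iota,\qquad
 f'_{ab}=(\vartheta\cdot f_a)\ast f_{ab}\ast(f_b\cdot\theta)^{-1},
\]
and keep the data indexed by objects. By the compatibilities above, the source
and target required of each of $\omega',\gamma',\delta',\Pi',\Lambda'$ and
$\alpha'_{ab}$ are the conjugates, by one pair of icons, of the source and
target of the corresponding unprimed modification. So the old components define
the new modifications. The axioms hold by (C1).

Identities and composites are preserved by (C2). For components there is
nothing to check, and in $(g'_{ab}\cdot f_a)\ast(g_b\cdot f'_{ab})$ the icon
$g_b\cdot\vartheta\cdot f_a$ cancels against its inverse. Conjugation by the
inverse icons gives the inverse construction.
\end{proof}

\subsection{The correspondence with pseudo algebras}

\begin{theorem}\label{thm:flat}
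For all $\Gray$-categories $\cP$ and $\cL$ there is an isomorphism of
$\Gray$-categories
\[
 \Phi\colon\Tri(\cP,\cL)\longrightarrow\Tls(\Pf,\cL)
\]
which preserves all components. It satisfies $(\Phi A)_{ab}\,u=A_{ab}$. On the
cells of $[\cP,\cL]$ it is restriction along $q$.
\end{theorem}

\begin{proof}
Put $\Phi A=(q^*A)^\theta$, where
$\theta_{ab}\colon A_{ab}q\Rightarrow\bar A_{ab}$ is the icon \eqref{theta}.
This trihomomorphism is locally strict. By Lemmas~\ref{lem:restrict}
and~\ref{lem:conj}, $\Phi$ is a $\Gray$-functor and an isomorphism on homs.

Let $B\colon\Pf\to\cL$ be locally strict. The equation $\Phi A=B$ forces
$Aa=Ba$ and $A_{ab}=B_{ab}u$, and these determine $\theta$. The equation then
reads $q^*A=B^{\theta^{-1}}$, which has exactly one solution by
Lemma~\ref{lem:restrict}. So $\Phi$ is bijective on objects. The last assertion
holds because $\theta$ is the identity when the $A_{ab}$ are strict.
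\end{proof}

\begin{theorem}\label{thm:main}
Let $\cP$ be a small $\Gray$-category. Let $\cL$ be a $\Gray$-category with
small coproducts and with tensors by cofibrant $2$-categories. Then
\[
 (TX)b=\sum_{a\in\ob\cP}Q\cP(a,b)\otimes Xa
\]
defines a $\Gray$-monad $T=T_{\Pf}$ on $[\ob\cP,\cL]$, and there is an
isomorphism of $\Gray$-categories
\[
 \Ps{T}\cong\Tri(\cP,\cL)
\]
over $[\ob\cP,\cL]$.
\end{theorem}

\begin{proof}
If $\cL$ is cocomplete, combine Theorem~\ref{thm:flat} with
Theorem~\ref{thm:buhne}(i) for $\Pf$.

In general, pass to a universe in which $\cL$ is small. The Yoneda embedding
$\cL\to\hat\cL=[\cL,\Gray]^{\mathrm{op}}$ is fully faithful, has cocomplete
codomain, and preserves the colimits that exist in $\cL$. Each $Q\cP(a,b)$ is
cofibrant, so the monad $\hat T$ on $[\ob\cP,\hat\cL]$ restricts to a monad $T$
on $[\ob\cP,\cL]$. The isomorphism $\Ps{\hat T}\cong\Tri(\cP,\hat\cL)$ lies
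over $[\ob\cP,\hat\cL]$. It therefore restricts to the full
sub-$\Gray$-categories of objects lying over $[\ob\cP,\cL]$, which are $\Ps T$
and $\Tri(\cP,\cL)$.
\end{proof}

\section{Coherence for arbitrary trihomomorphisms}\label{sec:coh}

The strict algebras for $T_{\Pf}$ are the $\Gray$-functors on $\Pf$. We now
compare trihomomorphisms with $\Gray$-functors on $\cP$.

\subsection{Change of the hom pseudofunctors}

We need a version of Lemma~\ref{lem:conj} for equivalences in place of icons.
To avoid checking axioms we use a path object, a device familiar in this
setting from \cite{Ferrer,Miranda23}.

\begin{lemma}\label{lem:transport}
Let $A\colon\cP\to\cL$ be a trihomomorphism and let
$\sigma_{ab}\colon A_{ab}\Rightarrow A'_{ab}$ be equivalences. Then the
$A'_{ab}$ are the hom pseudofunctors of a trihomomorphism biequivalent to $A$.
\end{lemma}

\begin{proof}
Let $\two$ be the category $0\to1$. It is a comonoid in $\Gray$, with
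comultiplication sending the arrow to the path $(0,0)\to(1,0)\to(1,1)$ in
$\two\otimes\two$. Both iterated comultiplications give the path
$(0,0,0)\to(1,0,0)\to(1,1,0)\to(1,1,1)$. The two maps $1\to\two$ and the map
$\two\to1$ are comonoid morphisms. Hence $[\two,-]$ is lax monoidal, and source,
target and identity are monoidal transformations.

Change of base gives a $\Gray$-category with the objects of $\cL$ and homs
$[\two,\cL(x,y)]$. Its $1$-cells are the $2$-cells of $\cL$. The composite of
$\alpha\colon f_0\Rightarrow f_1$ and $\beta\colon g_0\Rightarrow g_1$ is
$g_1\alpha\ast\beta f_0$, so the equivalences are closed under composition. Let
$\cE$ consist of these $1$-cells and all higher cells between them. We have
$\Gray$-functors $s,t\colon\cE\to\cL$ and $d\colon\cL\to\cE$ with $sd=td=1$.

On each hom, $s$ is a trivial fibration. It is surjective on objects since
$sd=1$. Given equivalences $\alpha\colon f_0\to f_1$ and
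$\beta\colon g_0\to g_1$ in $\cL(x,y)$ and a $1$-cell $h_0\colon f_0\to g_0$
there, we can find $h_1$ with $h_1\ast\alpha\cong\beta\ast h_0$. A $2$-cell
$h_0\Rightarrow h_0'$ extends uniquely to a $2$-cell between two such squares,
because $-\ast\alpha$ is fully faithful.

The equivalence $\sigma_{ab}$ amounts to a pseudofunctor
$\tilde A_{ab}\colon\cP(a,b)\to\cE(Aa,Ab)$ with $s\tilde A_{ab}=A_{ab}$ and
$t\tilde A_{ab}=A'_{ab}$. By Lemma~\ref{lem:lift}(ii) we can lift $\chi$ and
$\iota$ along $s$, and then $\omega,\gamma,\delta$ lift uniquely. The axioms
hold by (C1), since $s$ is faithful on $3$-cells. This gives a trihomomorphism
$\tilde A\colon\cP\to\cE$ with $s\tilde A=A$.

The same procedure shows that $s_*\colon\Tri(\cP,\cE)\to\Tri(\cP,\cL)$ is a
trivial fibration on each hom. For a tritransformation, lift the $f_a$, then
the $f_{ab}$, then $\Pi$ and $\Lambda$. For a trimodification, lift the
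$\alpha_a$ and then the $\alpha_{ab}$. Perturbations lift uniquely.

Since $s\tilde A=A=sdA$, the identity of $A$ lifts to $f\colon\tilde A\to dA$
and to $g\colon dA\to\tilde A$. Now $gf$ and $1$ have the same image under a
trivial fibration, so they are equivalent, and likewise $fg\simeq1$. Thus
$t\tilde A$ is biequivalent to $tdA=A$, and its hom pseudofunctors are the
$A'_{ab}$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\cP$ and $\cL$ be any $\Gray$-categories. A trihomomorphism
$A\colon\cP\to\cL$ is biequivalent to a locally strict one if and only if each
$A_{ab}$ is equivalent to a $2$-functor.
\end{proposition}

\begin{proof}
The condition is sufficient by Lemma~\ref{lem:transport}. Conversely, let $B$
be locally strict, and let $f\colon A\to B$ and $g\colon B\to A$ satisfy
$gf\simeq1$. Then $g_bf_b\simeq1$ in $\cL(Ab,Ab)$, and so
\[
 A_{ab}\simeq g_b\cdot f_b\cdot A_{ab}\simeq g_b\cdot B_{ab}\cdot f_a .
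\]
The right hand side is a $2$-functor.
\end{proof}

\subsection{The left adjoint and its unit}

\begin{theorem}\label{thm:coherence}
Let $\cP$ be a small and $\cL$ a cocomplete $\Gray$-category. The inclusion
$i\colon[\cP,\cL]\to\Tri(\cP,\cL)$ has a left $\Gray$-adjoint $S$. For a
trihomomorphism $A$ the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The unit $\eta_A\colon A\to iSA$ is a biequivalence.
\item[\textup{(b)}] $A$ is biequivalent to a $\Gray$-functor.
\item[\textup{(c)}] Each $A_{ab}\colon\cP(a,b)\to\cL(Aa,Ab)$ is equivalent to a
$2$-functor.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:flat}, $\Phi i$ is the composite
\[
 [\cP,\cL]\xrightarrow{\;[q,1]\;}[\Pf,\cL]\longrightarrow\Tls(\Pf,\cL).
\]
The first functor has the left adjoint $\Lan_q$ \cite[Th.~4.50]{Kelly}. The
second has a left adjoint $S^\flat$ by Theorem~\ref{thm:buhne}(ii). Hence $i$
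has the left adjoint
\begin{equation}\label{S}
 S=\Lan_q\,S^\flat\,\Phi .
\end{equation}

Clearly (a) implies (b), and (b) implies (c) by Proposition~\ref{prop:local}.
Assume (c). By the same proposition there is a biequivalence $f\colon A\to B$
with $B$ locally strict. Since $\Tls(\cP,\cL)$ is full in $\Tri(\cP,\cL)$, the
$1$-cell $\eta_B$ has the universal property of the unit in
Theorem~\ref{thm:buhne}(ii) for $\cP$. So it is a biequivalence. The $1$-cell
$iSf$ is also a biequivalence, and $(iSf)\eta_A=\eta_Bf$. Now (a) follows by
two-out-of-three.
\end{proof}

\subsection{$\Gray$-valued trihomomorphisms}

For $\cL=\Gray$, condition (c) can fail, as we shall see in
\ref{sec:domains}. We now prove that the unit nevertheless consists of weak
equivalences. The proof is a cell induction of the kind used for change of
rings in \cite{SS}. Since neither the homs of $\cP$ nor the values of $A$ are
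assumed cofibrant, we start the induction at a free functor, as the next lemma
allows.

\begin{lemma}\label{lem:llp}
Let $A\colon\Pf\to\Gray$ be locally strict, with unit $\eta\colon A\to B$,
where $B=S^\flat A$. Let $F=\sum_a\Pf(a,-)\otimes Aa$, and let $c\colon F\to B$
be the $\Gray$-natural transformation corresponding to the family $(\eta_a)$.
Then $c$ has the left lifting property with respect to every $\Gray$-natural
transformation $p\colon C\to D$ whose components are trivial fibrations.
\end{lemma}

\begin{proof}
A lifting problem consists of $2$-functors $x_a\colon Aa\to Ca$ and a
$\Gray$-natural $y\colon B\to D$ with $p_ax_a=y_a\eta_a$. Put
$f=y\eta\colon A\to D$. We construct a tritransformation
$\tilde f\colon A\to C$ with $\tilde f_a=x_a$ and $p\tilde f=f$.

By Lemma~\ref{lem:lift}(ii), each $2$-functor
$[Aa,p_b]\colon[Aa,Cb]\to[Aa,Db]$ is locally trivial. It takes
$x_b\cdot A_{ab}$ to $f_b\cdot A_{ab}$. By naturality of $p$, it takes
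$C_{ab}\cdot x_a$ to $D_{ab}\cdot f_a$. A second application of
Lemma~\ref{lem:lift}(ii) therefore lifts $f_{ab}$ to an adjoint equivalence
$\tilde f_{ab}\colon x_b\cdot A_{ab}\Rightarrow C_{ab}\cdot x_a$. Again by
naturality of $p$, the boundaries required of $\tilde\Pi$ and $\tilde\Lambda$
lie over those of $\Pi$ and $\Lambda$, so these lift uniquely. Each axiom for
$\tilde f$ is an equation in some $[Aa,Cb]$ whose image in $[Aa,Db]$ is the
corresponding axiom for $f$. So it holds. We have $p\tilde f=f$ by (C2), as all
constraints of $p$ are identities.

Now $\tilde f=z\eta$ for a unique $\Gray$-natural $z\colon B\to C$. From
$pz\eta=y\eta$ we get $pz=y$, and $z_a\eta_a=x_a$. So $z$ solves the lifting
problem.
\end{proof}

\begin{theorem}\label{thm:gray}
Let $\cP$ be a small $\Gray$-category and $A\colon\cP\to\Gray$ any
trihomomorphism. Then every component $Aa\to(SA)a$ of $\eta_A$ is a weak
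equivalence.
\end{theorem}

\begin{proof}
Call a $\Gray$-functor $B\colon\Pf\to\Gray$ \emph{good} if the components of
the unit $B\to(\Lan_qB)q$ are weak equivalences. The functor
$B\mapsto(\Lan_qB)q$ preserves colimits, and colimits are computed pointwise.
So the good functors are closed under coproducts, filtered colimits and
retracts. Each $\Pf(a,-)\otimes Z$ is good, since its unit has the components
\[
 q\otimes Z\colon Q\cP(a,b)\otimes Z\to\cP(a,b)\otimes Z .
\]

Let $B$ be good, let $k\colon U\to V$ be in the set $I$ of \ref{sec:lifting},
and let $B\to B'$ be a pushout of $\Pf(a,-)\otimes k$. We claim that $B'$ is
good. If $k$ is $\emptyset\to1$, then $B'$ is a coproduct of good functors.
Otherwise $Z\otimes k$ is a cofibration for \emph{every} $2$-category $Z$.
Indeed, if $p$ is a trivial fibration, then $[Z,p]$ is locally trivial by
Lemma~\ref{lem:lift}(ii), and so has the right lifting property with respect to
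$k$. The component at $b$ of the unit of $B'$ is the map between the pushouts
of the rows of
\[
\begin{array}{ccccc}
 Bb&\longleftarrow&Q\cP(a,b)\otimes U&\longrightarrow&Q\cP(a,b)\otimes V\\
 \downarrow&&\downarrow&&\downarrow\\
 (\Lan_qB)b&\longleftarrow&\cP(a,b)\otimes U&\longrightarrow&\cP(a,b)\otimes V .
\end{array}
\]
The vertical maps are weak equivalences and the two right-pointing maps are
cofibrations. The claim follows from the gluing lemma for left proper model
categories \cite[\S13.5]{Hirschhorn}.

Apply Lemma~\ref{lem:llp} to $\Phi A$, obtaining
$c\colon F\to B=S^\flat\Phi A$. The small object argument for the maps
$\Pf(a,-)\otimes k$, $k\in I$, factors $c$ as $F\to C\to B$. Here $F\to C$ is a
transfinite composite of pushouts of these maps, and the components of $C\to B$
are trivial fibrations. Since $F$ is good, so is $C$. By Lemma~\ref{lem:llp},
$B$ is a retract of $C$, so $B$ is good.

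By \eqref{S}, the component of $\eta_A$ at $a$ is the composite
$Aa\to Ba\to(\Lan_qB)a$. The first map is a biequivalence by
Theorem~\ref{thm:buhne}(ii), and we have just shown that the second is a weak
equivalence.
\end{proof}

\begin{corollary}
Let $\cP$ be a small $\Gray$-category. Every trihomomorphism $\cP\to\Bicat$ is
biequivalent in $\Tri(\cP,\Bicat)$ to a $\Gray$-functor $\cP\to\Gray$.
\end{corollary}

\begin{proof}
Strictification of bicategories is a trihomomorphism
$\mathrm{st}\colon\Bicat\to\Gray$, and the biequivalences $X\to\mathrm{st}X$
are the components of a tritransformation \cite{GPS,Gurski,Campbell19}. By
Theorem~\ref{thm:gray}, all components of
$A\to\mathrm{st}A\to S(\mathrm{st}A)$ are biequivalences in $\Bicat$. A
tritransformation with this property is a biequivalence
\cite[Prop.~A.16]{BuhneThesis}.
\end{proof}

\section{Domains and codomains with unconditional coherence}\label{sec:class}

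\subsection{Identification of the domains}\label{sec:domains}

The following notion and lemma are modelled on the semi-flexible algebras of
\cite{BKP}.

\begin{definition}
A $2$-category is \emph{semi-flexible} if it is biequivalent in $\Gray$ to a
cofibrant $2$-category.
\end{definition}

\begin{lemma}\label{lem:semiflex}
For a small $2$-category $X$ the following are equivalent:
\textup{(a)} $X$ is semi-flexible;
\textup{(b)} every pseudofunctor from $X$ to a $2$-category is equivalent to a
$2$-functor;
\textup{(c)} $u\colon X\to QX$ is equivalent to a $2$-functor.
\end{lemma}

\begin{proof}
Assume (a), and choose $2$-functors $m\colon X\to C$ and $n\colon C\to X$ with
$C$ cofibrant and $nm\simeq1$. Then $n=qn'$ for a $2$-functor
$n'\colon C\to QX$. For a pseudofunctor $F$ on $X$, the icon \eqref{theta}
gives $F\simeq Fqn'm\cong\bar Fn'm$. This proves (b), and (b) implies (c). If
$u\simeq r$ with $r$ strict, then $qr\simeq qu=1$ and $rq\simeq uq\cong1$,
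which gives (a).
\end{proof}

\begin{theorem}\label{thm:domain}
For a small $\Gray$-category $\cP$ the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] Every trihomomorphism from $\cP$ to a cocomplete
$\Gray$-category is biequivalent to a $\Gray$-functor.
\item[\textup{(b)}] Every trihomomorphism $\cP\to\Gray$ is biequivalent in
$\Tri(\cP,\Gray)$ to a $\Gray$-functor.
\item[\textup{(c)}] Every hom $2$-category of $\cP$ is semi-flexible.
\end{enumerate}
If $\cP$ is a $2$-category, these hold if and only if every hom category of
$\cP$ is equivalent to a free category.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:semiflex} and Theorem~\ref{thm:coherence} show that (c) implies
(a), and (a) implies (b). Assume (b), fix an object $a$, and let
$A=\Phi^{-1}(\Pf(a,-))$. The composite of
\[
 A_{ab}\colon\cP(a,b)\to[\Pf(a,a),\Pf(a,b)]
\]
with evaluation at $1_a$ is $u\colon\cP(a,b)\to Q\cP(a,b)$. By
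Theorem~\ref{thm:coherence}, $A_{ab}$ is equivalent to a $2$-functor, and hence
so is $u$. This gives (c).

A category which is equivalent to a free one is clearly semi-flexible.
Conversely, let $C$ be a semi-flexible category, which we may assume skeletal.
There is a $2$-functor $r\colon C\to QC$ with $qr\cong1$. Then $r$ is faithful.
A free category has no isomorphisms other than identities, so the same holds
for $C$. Hence $qr=1$. As a retract of $QC$, the category $C$ is cofibrant, and
therefore free.
\end{proof}

\begin{example}
Let $\cP$ be the free $2$-category on two horizontally composable $2$-cells.
One of its homs is the commutative square $\two\times\two$. In a free category,
the two middle vertices of a commutative square are joined by an arrow in one
direction or the other. So $\two\times\two$ is not equivalent to a free
category. Thus already for this finite $2$-category, some trihomomorphism
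$\cP\to\Gray$ is not biequivalent to a $\Gray$-functor.
\end{example}

\subsection{Identification of the codomains}

We first determine the $2$-categories into which every pseudofunctor can be
strictified. The main step is a cardinality argument.

\begin{lemma}\label{lem:simple}
Let $Y$ be a small $2$-category in which some $1$-cell $h\colon x\to y$ has a
nontrivial automorphism. Then there are a small category $X$ and a
pseudofunctor $F\colon X\to Y$ which is not equivalent to a $2$-functor.
\end{lemma}

\begin{proof}
Let $H$ be a nontrivial cyclic group of automorphisms of $h$. Choose a simple
group $K\supseteq H$ with more elements than $Y$ has $2$-cells. For instance,
take $\mathrm{PGL}_2$ of a sufficiently large algebraically closed field of
characteristic zero; its diagonal subgroup contains every cyclic group.

Let $X$ have objects $0$ and $1$, with
\[
 X(0,0)=\{1\},\qquad X(1,1)=K,\qquad X(0,1)=K/H,\qquad X(1,0)=\emptyset,
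\]
and with composition given by multiplication and left translation. Choose coset
representatives $r(c)$, with $r(c_0)=1$ for the coset $c_0=H$. Put
\[
 z(k,c)=r(kc)^{-1}\,k\,r(c)\in H .
\]
Then $z(1,c)=1$ and $z(k'k,c)=z(k',kc)\,z(k,c)$. So we can define a
pseudofunctor $F$ by $F0=x$, $F1=y$, $F1_0=1_x$, $Fk=1_y$ and $Fc=h$. Its
constraint $F_{k,c}\colon Fk\ast Fc\Rightarrow F(kc)$ is $z(k,c)$, and its other
constraints are identities.

Suppose that $\sigma\colon F\Rightarrow G$ is an equivalence with $G$ strict.
For $w\colon v\to v'$ in $X$, write the naturality cell as
$\sigma_w\colon\sigma_{v'}\ast Fw\Rightarrow Gw\ast\sigma_v$. Let $e$ be the
component of $\sigma$ at the object $1$. For $k\in K$ and any arrow $w$ with
codomain $1$ we have
\begin{equation}\label{psnat}
 \sigma_{kw}\diamond(e\ast F_{k,w})=(Gk\ast\sigma_w)\diamond(\sigma_k\ast Fw).
\end{equation}
The homomorphism $k\mapsto Gk$ is not injective, by the choice of $K$. Since
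$K$ is simple, all $Gk$ are identities. Now \eqref{psnat} with $w\in K$ says
that $k\mapsto\sigma_k$ is an antihomomorphism from $K$ to the automorphism
group of $e$. It is trivial for the same reason.

Finally, take $k\in H$ and $w=c_0$. Then $kc_0=c_0$ and $z(k,c_0)=k$, so
\eqref{psnat} becomes $\sigma_{c_0}\diamond(e\ast k)=\sigma_{c_0}$. Thus
$e\ast k$ is an identity. Since $e$ is an equivalence, $k=1$. This contradicts
$H\neq1$.
\end{proof}

\begin{definition}
A $2$-category is \emph{locally gaunt} if its only invertible $2$-cells are
identities.
\end{definition}

\begin{proposition}\label{prop:gaunt}
Let $Y$ be a small $2$-category. Every pseudofunctor from a small $2$-category
to $Y$ is equivalent to a $2$-functor if and only if $Y$ is biequivalent in
$\Gray$ to a locally gaunt $2$-category.
\end{proposition}

\begin{proof}
Let $m\colon Y\to Y'$ and $n\colon Y'\to Y$ be $2$-functors with $nm\simeq1$
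and $Y'$ locally gaunt. For any pseudofunctor $F$ into $Y$, the constraints of
$mF$ are identities. So $nmF$ is a $2$-functor equivalent to $F$.

Conversely, assume that all pseudofunctors into $Y$ are equivalent to
$2$-functors. By Lemma~\ref{lem:simple}, there is at most one invertible
$2$-cell between any two $1$-cells of $Y$. Identify isomorphic $1$-cells, and
identify $2$-cells which differ by composition with these unique isomorphisms.
This is compatible with both compositions. It yields a locally gaunt
$2$-category $Y'$ and a cover $m\colon Y\to Y'$. Choose a preimage of each
$1$-cell of $Y'$. Lifting $2$-cells and identity constraints along $m$, we
obtain a pseudofunctor $v$ with $mv=1$. Since $mvm=m$,
Lemma~\ref{lem:lift}(ii) gives $vm\simeq1$. By assumption $v\simeq n$ for a
$2$-functor $n$, and then $mn\simeq1$ and $nm\simeq1$.
\end{proof}

\begin{theorem}\label{thm:codomain}
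For a $\Gray$-category $\cL$ the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] Every trihomomorphism from a small $\Gray$-category to
$\cL$ is biequivalent to a locally strict one.
\item[\textup{(b)}] Every hom of $\cL$ is biequivalent in $\Gray$ to a locally
gaunt $2$-category.
\end{enumerate}
If $\cL$ is cocomplete, they are also equivalent to:
\begin{enumerate}
\item[\textup{(c)}] Every trihomomorphism from a small $\Gray$-category to
$\cL$ is biequivalent to a $\Gray$-functor.
\end{enumerate}
If some $2$-cell of $\cL$ has a nontrivial automorphism, then \textup{(a)}
fails for a domain which is a $2$-category with two objects.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:local} and~\ref{prop:gaunt}, (b) implies (a).

For a small $2$-category $X$, let $\Sigma X$ be the $\Gray$-category with
objects $0$ and $1$, with $\Sigma X(0,1)=X$ and $\Sigma X(1,0)=\emptyset$, and
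with terminal endomorphism $2$-categories. Every pseudofunctor
$F\colon X\to\cL(x,y)$ is $A_{01}$ for a trihomomorphism
$A\colon\Sigma X\to\cL$: let $A_{00}$ and $A_{11}$ be the units, and let
$\chi,\iota,\omega,\gamma,\delta$ be identities. If $A$ is biequivalent to a
locally strict trihomomorphism, then $F$ is equivalent to a $2$-functor by
Proposition~\ref{prop:local}. Hence (a) implies (b) by
Proposition~\ref{prop:gaunt}, and the last assertion follows from
Lemma~\ref{lem:simple}. For cocomplete $\cL$, (a) and (c) are equivalent by
Theorem~\ref{thm:buhne}(ii).
\end{proof}

\section{The remaining hypotheses}\label{sec:sharp}

\subsection{Cocompleteness of the codomain}

Theorem~\ref{thm:main} needs fewer colimits than Theorem~\ref{thm:coherence}.
The difference cannot be removed. Let $\Gray_c$ be the full
sub-$\Gray$-category of $\Gray$ on the cofibrant $2$-categories. It is closed
under \emph{flexible} colimits, that is, colimits with projectively cofibrant
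weight. Indeed, if $D$ is a diagram of cofibrant $2$-categories, then the right
adjoint $Y\mapsto[D-,Y]$ of the weighted colimit functor takes trivial
fibrations to pointwise trivial fibrations. In particular,
Theorem~\ref{thm:main} applies to $\cL=\Gray_c$.

\begin{proposition}
There are a small $\Gray$-category $\cP$ with semi-flexible homs and a locally
strict trihomomorphism $\cP\to\Gray_c$ which is not biequivalent to any
$\Gray$-functor $\cP\to\Gray_c$.
\end{proposition}

\begin{proof}
The example is modelled on the antipodal action on the $2$-sphere. Let $X$ be
the following $2$-category. Its objects are the elements of $\Z/2$. The
$1$-cells $v\to v'$ are the integers $n$ with $n\equiv v'-v\pmod 2$. The
$2$-cells between any two parallel $1$-cells are labelled by the elements of
$\Z/2$. All compositions are given by addition. Define an involution $\tau$ of
$X$ by
\[
 v\mapsto v+1,\qquad n\mapsto n,\qquad
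 (\ell\colon n\Rightarrow n')\mapsto\ell+\tfrac12(n'-n).
\]
Let $G=\{1,\tau\}$. Let $\cP$ have objects $0$ and $1$, with $\cP(0,0)=1$,
$\cP(1,1)=G$, $\cP(0,1)=X$ and $\cP(1,0)=\emptyset$. Composition is given by
the multiplication of $G$ and its action on $X$.

The sub-$2$-category $X_0$ of $X$ with the single object $0$ and the single
$1$-cell $0$ is cofibrant. Keeping only the labels defines a retraction
$X\to X_0$ which is a trivial fibration. By Lemma~\ref{lem:lift}(ii) it is a
biequivalence in $\Gray$, inverse to the inclusion. The other homs of $\cP$ are
discrete, so all homs are semi-flexible. The trihomomorphism
$A=\Phi^{-1}(\Pf(0,-))$ takes values in $\Gray_c$. By
Lemma~\ref{lem:semiflex} and Proposition~\ref{prop:local}, it is biequivalent
to a locally strict trihomomorphism $\cP\to\Gray_c$. It remains to show that
$A$ is not biequivalent to a $\Gray$-functor $B\colon\cP\to\Gray_c$.

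Suppose that it is. Then $B0$ has an object, and by Yoneda we get a
$G$-equivariant $2$-functor $X\to B1$. Every $1$-cell of $X$ is invertible and
the underlying category of $B1$ is free. So both objects of $X$ have the same
image $y$, and $y$ is fixed by $G$.

On the other hand, $q\colon\Pf(0,-)\to\cP(0,q-)$ corresponds under $\Phi$ to a
tritransformation $A\to\cP(0,-)$ of $\Gray$-valued trihomomorphisms. So there
is a tritransformation $f\colon B\to\cP(0,-)$. Evaluate $f_1$, $f_{11}$ and
$\Pi$ at $y$. We obtain an object $x$ of $X$, $1$-cells $t_g\colon x\to gx$,
and $2$-cells $g(t_h)\ast t_g\Rightarrow t_{gh}$ with labels $\pi(g,h)$, for
$g,h\in G$. Both $B$ and $\cP(0,-)$ are strict. Hence the associativity axiom
for $f$, which is (GTA1) in \cite{Buhne}, says at $(\tau,h,k)$ that
\[
 \pi(\tau h,k)+\pi(\tau,h)
 =\pi(\tau,hk)+\pi(h,k)+\tfrac12(t_{hk}-t_h-t_k)\quad\text{in }\Z/2 .
\]
For $(h,k)=(\tau,\tau)$ and $(h,k)=(1,\tau)$ this gives
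\[
 \pi(1,\tau)=\pi(\tau,1)+\tfrac12t_1-t_\tau,\qquad
 \pi(\tau,1)=\pi(1,\tau)-\tfrac12t_1 .
\]
Adding these, we find that $t_\tau$ is even. But $t_\tau$ is a $1$-cell
$x\to x+1$, so it is odd.
\end{proof}

\subsection{Tricategories as domains}

If $\cP$ is a small tricategory, $\Tri(\cP,\cL)$ is still a $\Gray$-category.
Replacing $\cP$ by its strictification changes it only by a triequivalence
\cite{Miranda23}. So it is triequivalent to a $\Gray$-category of pseudo
algebras whenever $\cL$ is as in Theorem~\ref{thm:main}. In general this cannot
be improved to an isomorphism.

Let $C$ be the skeletal monoidal groupoid with group of objects
$\{1,c\}\cong\Z/2$ and automorphism groups $\Z/2$, whose only nontrivial
constraint is the associator at $(c,c,c)$. For either of the two isomorphisms
$\varepsilon\colon c\otimes c\to1$, the two induced maps
$(c\otimes c)\otimes c\to c$ differ by this associator. Hence:
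\begin{equation}\label{anomaly}
\parbox{0.85\textwidth}{if $E$ is a strict monoidal category equivalent to $C$
or to its reverse, and $k\not\cong1$ in $E$, then no isomorphism
$\varepsilon\colon kk\to1$ satisfies $\varepsilon k=k\varepsilon$.}
\end{equation}

\begin{proposition}
Let $\cP$ be the tricategory with one object and hom $C$. There is no
$\Gray$-monad $T$ on $[\ob\cP,\Gray]=\Gray$ for which $\Ps T$ and
$\Tri(\cP,\Gray)$ are isomorphic over $\Gray$.
\end{proposition}

\begin{proof}
Suppose that $T$ is such a monad, and identify the two $\Gray$-categories. If
$Y$ is a category, then so is $[Z,Y]$ for every $2$-category $Z$. For
structures on $Y$, and for cells with codomain $Y$, the adjoint equivalences in
the definitions are therefore isomorphisms and the $3$-cells are equations. In
particular, a trihomomorphism with value $Y$ is an action of $C$ on $Y$.
Moreover, two standard facts of two-dimensional monad theory hold for a pseudo
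algebra $(Y,y)$, with their usual proofs.
\begin{enumerate}
\item[(1)] For each isomorphism $F\colon y\cong y'$ there is a unique pseudo
algebra structure on $y'$ making $(1_Y,F)$ a pseudo $T$-functor. One solves the
two equations of a pseudo $T$-functor for the constraints of $y'$. The same
holds for actions of $C$.
\item[(2)] Evaluation at the generator $e\colon1\to T1$ is an equivalence
$\Ps T(T1,Y)\to Y$. An inverse sends $r\colon1\to Y$ to $y\,Tr$, made into a
pseudo $T$-functor by the associativity constraint of $Y$. See \cite{Miranda24}
for the general triadjunction.
\end{enumerate}

First let $Y$ be the group $\Z/2$, regarded as a category with one object and
trivial $C$-action. We count the $1$-cells with domain $Y$ lying over $1_Y$. By
(1), as tritransformations they correspond to families of elements of $\Z/2$
indexed by the objects of $C$. As pseudo $T$-functors they correspond to such
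families indexed by the objects of $TY$. So $TY$ has two objects. Its retract
$T1$ has at most two.

Next let $R$ be $C$ acting on itself by left translation. Let $E$ be the strict
monoidal category of endomorphisms of $R$ in $\Tri(\cP,\Gray)$. Evaluation at
$1$ is a monoidal equivalence from $E$ to the reverse of $C$. Put
$H=\Ps T(T1,R)$. By (2) there is $h\in H$ with $h(e)=1$, and $k\mapsto kh$ is
an equivalence $E\to H$.

Every object of $H$ commutes up to isomorphism with the action of $c$, and so
is surjective on objects. Therefore $T1$ has exactly two objects $e$ and $e'$,
and every object of $H$ is bijective on objects. Let $\nu$ be the strict
algebra endomorphism of $T1$ with $\nu(e)=e'$. Since $h\nu$ is bijective on
objects, $\nu(e')=e$. Thus $\nu^2$ fixes the generator, and $\nu^2=1$.

Choose $k\in E$ and an isomorphism $\varphi\colon kh\to h\nu$. Then
$k(1)=h(e')=c$, so $k\not\cong1$. Let $\varepsilon\colon kk\to1$ be the
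isomorphism determined by $\varepsilon h=\varphi\nu\ast k\varphi$. The
interchange law holds strictly for cells with codomain $R$. Together with
$\nu^2=1$ it gives
\[
 \varphi\ast\varepsilon kh
 =\varepsilon h\nu\ast kk\varphi
 =\varphi\ast k\varphi\nu\ast kk\varphi
 =\varphi\ast k\varepsilon h .
\]
Hence $\varepsilon k=k\varepsilon$, which contradicts \eqref{anomaly}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKP} R.~Blackwell, G.~M. Kelly, and A.~J. Power.
Two-dimensional monad theory.
\emph{J. Pure Appl. Algebra}, 59:1--41, 1989.

\bibitem{Buhne} L.~Buhn\'e.
Homomorphisms of Gray-categories as pseudo algebras.
arXiv:1408.3481, 2014.

\bibitem{BuhneThesis} L.~Buhn\'e.
\emph{Topics in three-dimensional descent theory}.
PhD thesis, Universit\"at Hamburg, 2015.

\bibitem{Campbell19} A.~Campbell.
How strict is strictification?
\emph{J. Pure Appl. Algebra}, 223:2948--2976, 2019.

\bibitem{Campbell26} A.~Campbell.
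A convenient model category for bicategories.
arXiv:2606.03200, 2026.

\bibitem{Ferrer} G.~Ferrer.
Gray-categories model algebraic tricategories.
arXiv:2203.03748, 2022.

\bibitem{GPS} R.~Gordon, A.~J. Power, and R.~Street.
Coherence for tricategories.
\emph{Mem. Amer. Math. Soc.}, 117(558), 1995.

\bibitem{Gurski} N.~Gurski.
\emph{Coherence in three-dimensional category theory}.
Cambridge Tracts in Mathematics 201. Cambridge University Press, 2013.

\bibitem{Hirschhorn} P.~S. Hirschhorn.
\emph{Model categories and their localizations}.
Mathematical Surveys and Monographs 99. American Mathematical Society, 2003.

\bibitem{Kelly} G.~M. Kelly.
\emph{Basic concepts of enriched category theory}.
London Mathematical Society Lecture Note Series 64. Cambridge University Press,
1982.

\bibitem{LackCodescent} S.~Lack.
Codescent objects and coherence.
\emph{J. Pure Appl. Algebra}, 175:223--241, 2002.

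\bibitem{Lack02} S.~Lack.
A Quillen model structure for 2-categories.
\emph{$K$-Theory}, 26:171--205, 2002.

\bibitem{Lack04} S.~Lack.
A Quillen model structure for bicategories.
\emph{$K$-Theory}, 33:185--197, 2004.

\bibitem{Lack07} S.~Lack.
Bicat is not triequivalent to Gray.
\emph{Theory Appl. Categ.}, 18:1--3, 2007.

\bibitem{Miranda23} A.~Miranda.
Strictifying operational coherences and weak functor classifiers in low
dimensions. arXiv:2307.01498, 2023.

\bibitem{Miranda24} A.~Miranda.
Tricategorical universal properties via enriched homotopy theory.
arXiv:2409.01837, 2024.

\bibitem{SS} S.~Schwede and B.~Shipley.
Algebras and modules in monoidal model categories.
\emph{Proc. London Math. Soc.}, 80:491--511, 2000.

\end{thebibliography}

\end{document}
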